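\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}

\newcommand\Kc{\mathcal{K}}
\newcommand\Wc{\mathcal{W}}
\newcommand\Ec{\mathcal{E}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\claw}{claw}

\begin{document}

\title{The chromatic number of translates of a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every simple polygon $P$ we determine the least number of colors with which any finite planar point set can be colored so that all translates of $P$ containing sufficiently many points are non-monochromatic. The answer is given by a finite condition on the convex angles of $P$. This extends the characterization of the two-colorable case, due to P\'alv\"olgyi and T\'oth, to any number of colors. It follows that $\lfloor n/2\rfloor+1$ colors suffice for every $n$-gon, and that this is sharp for every $n$. We also obtain a simple description of the polygons for which three colors suffice.
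\end{abstract}

\section{Introduction}

For a simple polygon $P$, let $\chi(P)$ be the least $c$ for which there is an $m$ such that every finite planar point set has a $c$-coloring in which each translate of $P$ with at least $m$ points contains two different colors. We determine this number for all polygons.

\begin{theorem}\label{thm:main}
For every simple polygon $P$ we have $\chi(P)=k+1$, where $k$ is the largest number of wedges of $P$ that admit a claw.
\end{theorem}

Here polygons are closed regions without straight angles, and a \emph{wedge} is a closed convex cone with apex at the origin and angle strictly between $0$ and $\pi$. Near a convex vertex $v$, the polygon $P$ coincides with $v+K$ for a wedge $K$. These are the \emph{wedges of $P$}, and their set is denoted by $\Wc(P)$. We write $[k]=\{1,\dots,k\}$.

\begin{definition}
A \emph{claw} for the wedges $K_1,\dots,K_k$ consists of vectors $y_1,\dots,y_k$ such that
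\begin{itemize}
\item $y_i\in\inter K_i$, and $y_i\notin K_j$ for $j\ne i$;
\item $y_i-y_l\notin K_1\cup\dots\cup K_k$ whenever $i\ne l$.
\end{itemize}
For a finite family $\Kc$ of wedges, $\claw(\Kc)$ is the largest size of a subfamily that admits a claw.
\end{definition}

The study of such colorings goes back to Pach \cite{Pach80}, who asked when a thick covering by translates of a set can be split into two coverings. Since $p\in q+P$ if and only if $q\in p-P$, coloring finitely many translates with respect to points is equivalent to coloring points with respect to translates. Two colors were shown to suffice for centrally symmetric convex polygons by Pach \cite{Pach86}, for triangles by Tardos and T\'oth \cite{TT}, and for all convex polygons by P\'alv\"olgyi and T\'oth \cite{PT}. Two colors do not suffice for the disk \cite{PP}, while Dam\'asdi and P\'alv\"olgyi \cite{DP} proved that three suffice for every planar convex body.

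For non-convex polygons, Pach, Tardos and T\'oth \cite{PTT} showed that concave quadrilaterals need more than two colors. The two-colorable polygons were then characterized completely. We state this using a notion that will also be needed later.

\begin{definition}
A family of wedges is \emph{independent} if $K\cap(-K')=\{0\}$ for any two members $K,K'$, and no member is contained in the union of the others.
\end{definition}

An independent family of two wedges is called a \emph{special pair} in \cite{Pal,PT}.

\begin{theorem}[P\'alv\"olgyi \cite{Pal}, P\'alv\"olgyi--T\'oth \cite{PT}]\label{thm:old}
A polygon $P$ has $\chi(P)=2$ if and only if no two of its wedges form an independent family.
\end{theorem}

The natural next problem is the following.

\begin{question}\label{q:main}
How many colors are needed for the remaining polygons? Is there a bound that does not depend on the polygon, as there is for convex bodies?
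\end{question}

The Union Lemma of \cite{DP} easily bounds $\chi(P)$ by the number of convex vertices plus one. In the other direction, we know of no earlier example of a polygon that needs four colors. Theorem \ref{thm:main} answers the first part of Question \ref{q:main}. The existence of a claw is a finite disjunction of systems of strict linear inequalities, so it also makes $\chi(P)$ computable for polygons with rational vertices. The answer to the second part is negative.

\begin{corollary}\label{cor:ngon}
For every $n\ge3$, the maximum of $\chi(P)$ over all simple $n$-gons is $\lfloor n/2\rfloor+1$. It is attained by a star-shaped polygon.
\end{corollary}

For three colors, the criterion takes the same form as in Theorem \ref{thm:old}.

\begin{corollary}\label{cor:three}
A polygon $P$ has $\chi(P)\le3$ if and only if no three of its wedges form an independent family.
\end{corollary}

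The lower bound in Theorem \ref{thm:main} is a multicolor version of P\'alv\"olgyi's recursive construction \cite{Pal}. Most of the work is in the upper bound. We show that if some wedges admit no claw, then every point set can be divided into parts so that in each part one of these wedges may be ignored. In a smallest counterexample, every wedge whose apex is one of the points contains few points. Then the absence of a claw limits the dependencies enough for the Lov\'asz Local Lemma to apply.

\smallskip
Section \ref{sec:tools} collects what we need about
\begin{itemize}
\item polychromatic colorings (Section \ref{sec:poly}),
\item the reduction from polygons to wedges (Section \ref{sec:local}),
\item dividing a point set among several wedges (Section \ref{sec:split}).
\end{itemize}
Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:proof}, apart from the main technical step, which occupies Section \ref{sec:core}. Section \ref{sec:open} lists some questions.

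\section{Tools}\label{sec:tools}

\subsection{Polychromatic colorings}\label{sec:poly}

A $c$-coloring of a hypergraph is \emph{proper} if no edge is monochromatic, and \emph{polychromatic} if every edge contains all $c$ colors. We use three known results. The first two are often stated in the equivalent language of coverings.

\begin{theorem}[P\'alv\"olgyi--T\'oth \cite{PT}; see also \cite{GV}]\label{thm:convex}
For every open convex polygon $C$ and every $c$ there is an $m$ such that each finite planar set has a $c$-coloring in which every translate of $C$ with at least $m$ points contains all colors.
\end{theorem}

\begin{theorem}[Keszegh--P\'alv\"olgyi \cite{KP}; see also \cite{CKMU}]\label{thm:octant}
For every $c$ there is an $m$ such that each finite set in $\mathbb R^3$ has a $c$-coloring in which every translate of $[0,\infty)^3$ with at least $m$ points contains all colors.
\end{theorem}

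\begin{lemma}[Union Lemma, Dam\'asdi--P\'alv\"olgyi \cite{DP}]\label{lem:union}
If each of $k$ hypergraphs on the same vertex set has a polychromatic $(k+1)$-coloring, then their union has a proper $(k+1)$-coloring.
\end{lemma}

For a finite nonempty family $\Kc$ of wedges, define $\chi(\Kc)$ like $\chi(P)$, using the translates of all members of $\Kc$. Up to a linear map, a wedge is a planar section of an octant. So Theorem \ref{thm:octant} and Lemma \ref{lem:union} give
\begin{equation}\label{eq:union}
\chi(\Kc)\le|\Kc|+1.
\end{equation}

\subsection{From polygons to wedges}\label{sec:local}

A \emph{trace} of a set $K$ on a finite set $X$ is a set of the form $X\cap(e+K)$. If $K$ is a wedge, we can move $e$ slightly backwards so that the trace is unchanged and no point of $X$ is on the boundary. As there are finitely many traces, we get the following.

\begin{obs}\label{obs:trace}
All traces of a wedge $K$ on $X$ remain traces after a sufficiently small perturbation of $X$. If $K\in\Wc(P)$ and $X$ is scaled down sufficiently, then they become traces both of $P$ and of $\inter P$.
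\end{obs}

The next lemma is the usual localization argument of Pach \cite{Pach86}.

\begin{lemma}\label{lem:local}
Every simple polygon $P$ satisfies $\chi(P)=\chi(\Wc(P))$.
\end{lemma}

\begin{proof}
Observation \ref{obs:trace} gives $\chi(P)\ge\chi(\Wc(P))\ge 2$. For the converse, let $P$ have $n$ sides. Take a square grid so fine that inside any cell, any translate of $P$ coincides with the empty set, with a translate of a wedge of $P$, or with a union of at most two halfplanes whose inner normals are inner normals of sides of $P$. A translate meets a bounded number of cells, so it is enough to color the set $X$ of points in one cell.

We may assume that $|X|\ge2n$. For each of the $n$ inner normals $\nu$ in turn, remove two remaining points with the largest values of $\langle\nu,\cdot\rangle$, and give them different colors. A halfplane with inner normal $\nu$ that contains at least $2n$ points of $X$ contains both of them. Color the rest of $X$ with $\chi(\Wc(P))$ colors so that no translate of a wedge of $P$ with at least $m$ of these points is monochromatic. Then no translate of $P$ with at least $m+4n$ points of $X$ is monochromatic.
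\end{proof}

\subsection{Splitting}\label{sec:split}

For an indexed family $\Kc=(K_1,\dots,K_k)$ of $k\ge2$ wedges, a \emph{labeling} of a point set is a map from it to $[k]$. One may think of label $i$ as saying that the point will not be used for $K_i$.

\begin{definition}
The family $\Kc$ \emph{splits} if for every $m$ there is a threshold $M\ge m$ such that each finite planar set has a labeling in which, for all $i$, every translate of $K_i$ with at least $M$ points contains at least $m$ points not labeled $i$.
\end{definition}

If a subfamily splits, then so does $\Kc$, since the other labels can be left unused.

\begin{lemma}\label{lem:drop}
If $\Kc$ splits, then $\chi(\Kc)\le\max_i\chi(\Kc\setminus\{K_i\})$.
\end{lemma}

\begin{proof}
Let $c$ be the maximum, and let $m$ be large enough for $c$-coloring with respect to each of the families $\Kc\setminus\{K_i\}$. Take a labeling for the parameter $km$, and color the points labeled $i$ with respect to $\Kc\setminus\{K_i\}$. A translate of $K_j$ with enough points contains $m$ points with a common label $i\ne j$, so it is not monochromatic.
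\end{proof}

\begin{lemma}\label{lem:peel}
Fix $i\in[k]$. Let $L_1,L_2$ be wedges such that the pairs $(L_1,K_{j_1})$ and $(L_2,K_{j_2})$ split, where $j_1,j_2\ne i$ may be equal. For every $m$ there is an $M$ such that each finite set has a labeling in which
\begin{itemize}
\item for $j\ne i$, every translate of $K_j$ with at least $M$ points contains $m$ points not labeled $j$;
\item every translate of $L_1$ or $L_2$ with at least $M$ points contains $m$ points not labeled $i$.
\end{itemize}
In particular, if $K_i=L_1\cup L_2$, then $\Kc$ splits.
\end{lemma}

\begin{proof}
Let $M_2$ be the threshold of the second pair for $m$, let $M_1$ be the threshold of the first pair for $M_2$, and put $M=M_1+m$. Using the first pair, partition the set into $Y_1$ and $Z$ so that translates of $L_1$ with $M_1$ points have $M_2$ points in $Y_1$, and translates of $K_{j_1}$ with $M_1$ points have $M_2$ points in $Z$. Using the second pair, partition $Z$ into $Y_2$ and $Y_0$ so that translates of $L_2$ with $M_2$ points of $Z$ have $m$ points in $Y_2$, and such translates of $K_{j_2}$ have $m$ points in $Y_0$. Label $Y_1,Y_2,Y_0$ by $j_1,j_2,i$, respectively.

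Consider translates with at least $M$ points. Those of $L_1$ are served by $Y_1$. Any other one is either served by $m$ points of $Y_1$, or has at least $M_2$ points in $Z$; for $K_{j_1}$ the latter always holds. In the latter case it is served by $Y_2$ if it is a translate of $L_2$, by $Y_0$ if it is a translate of $K_{j_2}$, and by any points of $Z$ otherwise.
\end{proof}

Identify each wedge with its arc on the unit circle. Suppose that no member of $\Kc$ contains another. Then every other member that meets the arc of $K_i$ meets it in an arc containing one of its endpoints. Taking the longest such arc at each endpoint gives the following.

\begin{obs}\label{obs:private}
Suppose that no member of $\Kc$ contains another, and let $A_i$ be the closure of $K_i\setminus\bigcup_{j\ne i}K_j$. Then $A_i$ is empty or a wedge, and $K_i$ is the union of $A_i$ and at most two wedges, each of which is contained in another member of $\Kc$. The interior of $A_i$ meets no $K_j$ with $j\neq i$.
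\end{obs}

We call $A_i$ the \emph{private part} of $K_i$. Parts (a) and (b) of the next lemma are close to the statements on pairs of wedges in \cite{PT}.

\begin{lemma}\label{lem:dependent}
The following families split:
\begin{enumerate}[label=(\alph*)]
\item a pair $(K,K')$ with $K\cap(-K')\ne\{0\}$;
\item a pair $(K,K')$ with $K\subseteq K'$;
\item any family of at least two wedges that is not independent.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair splits if, for every $m$, there are $2m$-colorings that are polychromatic on all translates of both wedges with sufficiently many points: give $m$ of the color classes one label, and the rest the other.

(a) Choose a nonzero $u\in K\cap(-K')$, in the interior of both $K$ and $-K'$ if possible. If this is not possible, then $u$ is on the boundary of both, and $K$ and $K'$ lie on the same side of the line $\mathbb Ru$. In either case $K\cap(u+K')$ coincides with $K$ near $0$ and with $u+K'$ near $u$. Intersecting it with a large square gives a convex polygon that has both $K$ and $K'$ as wedges. Now apply Theorem \ref{thm:convex} and Observation \ref{obs:trace}.

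(b) If the wedges share a boundary ray, write $K=\{f\ge0,\ g\ge0\}$ and $K'=\{f\ge0,\ h\ge0\}$ with linear functions $f,g,h$. The map $(f,g,h)$ turns the traces of both wedges into traces of the octant, so Theorem \ref{thm:octant} applies. In general, if $K$ and $K'$ are the arcs $[\alpha,\beta]\subseteq[\alpha',\beta']$, then $K'$ is the union of $[\alpha',\beta]$ and $[\alpha,\beta']$. Each of these contains $K$ and shares a boundary ray with it, so Lemma \ref{lem:peel} applies.

(c) By (a) and (b), we may assume that no member contains another and that some $K_i$ has empty private part. The claim follows from Observation \ref{obs:private}, part (b) and Lemma \ref{lem:peel}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lem:local}, it is enough to prove the following.

\begin{theorem}\label{thm:wedges}
Every finite nonempty family $\Kc$ of wedges satisfies $\chi(\Kc)=\claw(\Kc)+1$.
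\end{theorem}

\subsection{The lower bound}

Let $y_1,\dots,y_k$ be a claw for $K_1,\dots,K_k\in\Kc$, let $m$ be arbitrary, and put $\ell=k(m-1)+1$. For a word $u=u_1\dots u_s$ over $[k]$ and a small $\varepsilon>0$, let
\[
p_u=-\sum_{r=1}^{s}\varepsilon^r y_{u_r}.
\]
Let $X$ consist of the points $p_u$ with $0\le|u|<\ell$. Take a word $w$ of length $\ell$ and a shorter word $u$, and let $s$ be the length of their longest common prefix. Then
\[
\frac{p_u-p_w}{\varepsilon^{s+1}}=
\begin{cases}
y_{w_{s+1}}+O(\varepsilon)&\text{if $u$ is a prefix of $w$},\\
y_{w_{s+1}}-y_{u_{s+1}}+O(\varepsilon)&\text{otherwise.}
\end{cases}
\]
The conditions defining a claw are open. Hence, for small $\varepsilon$, we have $p_u\in p_w+K_j$ exactly when $u$ is a prefix of $w$ and the next letter of $w$ is $j$. The same computation shows that the points $p_u$ are distinct.

Given a $k$-coloring of $X$, build $w$ by letting $w_{s+1}$ be the color of $p_{w_1\dots w_s}$. Some letter $j$ occurs at least $m$ times in $w$. Then $p_w+K_j$ contains at least $m$ points of $X$, and all of them have color $j$. Thus $\chi(\Kc)\ge k+1$.

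\subsection{The upper bound}

Let $\Kc=(K_1,\dots,K_k)$ be independent, so that all private parts $A_i$ are wedges. A set is in \emph{general position} if no two of its points lie on a line parallel to a boundary ray of some $A_i$. Given a labeling, a point of a translate $e+K_i$ is \emph{dull} for this translate if it lies in $e+A_i$ and has label $i$. The following is our main technical result; its proof is in Section \ref{sec:core}.

\begin{theorem}\label{thm:core}
Let $K_1,\dots,K_k$ be independent wedges that admit no claw. For every $m$ there is an $M$ such that each finite set in general position has a labeling in which every translate of any $K_i$ with at least $M$ dull points also contains at least $m$ points that are not dull.
\end{theorem}

\begin{corollary}\label{cor:split}
If the wedges $K_1,\dots,K_k$ admit no claw, then their family splits.
\end{corollary}

\begin{proof}
A single wedge admits a claw, so $k\ge2$. By Lemma \ref{lem:dependent} and Observation \ref{obs:trace}, we may assume that the family is independent and that the point set $X$ is in general position. Fix $m$.

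For each $i$, write $K_i$ as the union of $A_i$ and at most two further wedges, as in Observation \ref{obs:private}; call these the \emph{shared parts} of $K_i$. By Lemma \ref{lem:dependent}(b), Lemma \ref{lem:peel} applies to $i$ and the shared parts of $K_i$. (If there is one shared part, use it twice. If there is none, the constant labeling $i$ has the required property.) Let $m'\ge m$ be a threshold that works for all $i$.

Apply Theorem \ref{thm:core} with the parameter $(k+1)m'$, and let $X_1,\dots,X_k$ be the label classes. Replace the labels on each $X_i$ by those given by Lemma \ref{lem:peel} for the index $i$.

A translate $e+K_j$ with at least $M+(k+1)m'$ points had at least $(k+1)m'$ points that were not dull. So either it contains $m'$ points of some $X_i$ with $i\ne j$, or $e+L$ contains $m'$ points of $X_j$ for a shared part $L$ of $K_j$. In both cases $e+K_j$ contains $m$ points whose new label is not $j$.
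\end{proof}

We now prove $\chi(\Kc)\le\claw(\Kc)+1$ by induction on $|\Kc|$. If the whole family admits a claw, this is \eqref{eq:union}. Otherwise it splits, and Lemma \ref{lem:drop} gives
\[
\chi(\Kc)\le\max_i\chi(\Kc\setminus\{K_i\})\le\claw(\Kc)+1.
\]
This proves Theorems \ref{thm:wedges} and \ref{thm:main}, given Theorem \ref{thm:core}.

\subsection{Proofs of Corollaries \ref{cor:ngon} and \ref{cor:three}}

We compare claws with independence. The next two lemmas are elementary and do not use the preceding results.

\begin{lemma}\label{lem:halfplane}
Wedges that admit a claw are independent. Conversely, independent wedges whose nonzero vectors all lie in one open halfplane bounded by a line through the origin admit a claw.
\end{lemma}

\begin{proof}
In a claw, $y_i$ shows that $K_i$ is not covered by the others. Suppose that $K_i\cap(-K_j)\ne\{0\}$. Then either $K_i\cup(-K_j)$ is a wedge, or it covers the plane together with its negative. In both cases $y_i-y_j$ or its negative lies in $K_i\cup K_j$, which is impossible.

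Conversely, let the halfplane be $\{f>0\}$ with $f$ linear, and choose $y_i\in\inter A_i$ with $f(y_i)=1$. The differences are nonzero and lie on the line $\{f=0\}$, so they belong to none of the wedges.
\end{proof}

\begin{lemma}\label{lem:triple}
Any three independent wedges admit a claw.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:halfplane}, we may assume that the convex hull of their unit vectors contains the origin. So there are $v_i\in K_i$, not all zero, with $v_1+v_2+v_3=0$, and by independence none of them is zero. If the arcs of $K_1$ and $K_2$ met, their union would be an arc disjoint from its negative, hence a wedge. It would contain $v_1+v_2=-v_3$, a contradiction. The same holds for the other pairs. Thus, after renumbering, the six arcs
\[
K_1,\ -K_3,\ K_2,\ -K_1,\ K_3,\ -K_2
\]
are disjoint and appear in this counterclockwise order.

Take indices modulo $3$, and let $G_i$ be the open arc between the consecutive arcs $-K_{i+1}$ and $K_i$. The arc $(-K_{i+1})\cup G_i\cup K_i$ is shorter than $\pi$. Therefore, for unit vectors $u_i\in\inter K_i$ and $g_i\in G_i$, the numbers
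\[
\rho_i=\frac{\det(g_i,u_i)}{\det(g_i,u_{i+1})}
\]
are positive. If $g_1$ and $u_1$ tend to the common endpoint of $G_1$ and $K_1$, with the other vectors fixed, then $\rho_1\rho_2\rho_3\to0$. If $g_1$ and $-u_2$ tend to the common endpoint of $G_1$ and $-K_2$, then $\rho_1\rho_2\rho_3\to\infty$. By continuity, the product equals $1$ for some choice. Put $y_1=u_1$, $y_2=\rho_1u_2$ and $y_3=\rho_1\rho_2u_3$. Then $y_i-y_{i+1}$ is a nonzero multiple of $g_i$ for each $i$, so these vectors form a claw.
\end{proof}

Corollary \ref{cor:three} follows from Theorem \ref{thm:main} and these two lemmas.

\begin{proof}[Proof of Corollary \ref{cor:ngon}]
If $v,v'$ are adjacent convex vertices with wedges $K,K'$, then $v'-v\in K\cap(-K')$. So wedges that admit a claw come from pairwise non-adjacent vertices, and there are at most $\lfloor n/2\rfloor$ of them. This gives the upper bound.

The lower bound is trivial for $n=3$. For $n=2k\ge4$, let $d_i$ be the unit vector at angle $i\pi/(k+1)$, and take the polygon with vertices
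\[
0,\ d_1,\ \varepsilon(d_1+d_2),\ d_2,\ \dots,\ \varepsilon(d_{k-1}+d_k),\ d_k.
\]
For $n=2k+1$, replace $\varepsilon(d_1+d_2)$ by the two vertices $\varepsilon(2d_1+d_2)$ and $\varepsilon(d_1+2d_2)$. The nonzero vertices appear in angular order, so the polygon is simple and star-shaped. As $\varepsilon\to0$, the wedge at $d_i$ shrinks to the ray through $-d_i$. For small $\varepsilon$ these $k$ wedges are independent and, apart from the origin, lie in the open lower halfplane. By Lemma \ref{lem:halfplane} they admit a claw.
\end{proof}

\section{Proof of Theorem \ref{thm:core}}\label{sec:core}

The plan is as follows. After passing to a smallest counterexample, we give each point a first label $i$ for which it lies in few small traces of $A_i$. We then show that most points also have a second label, whose use can harm only a few traces as long as certain nearby points keep their first label. Finally, we choose at random which points switch to their second label.

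Let $b$ be a constant depending only on the wedges, to be fixed in Lemma \ref{lem:guard}. Let $M\ge4m$ be large, and put
\[
r=kb^3,\qquad D=3kr^2M,\qquad t=\lceil\sqrt M\,\rceil.
\]
Asymptotic notation refers to $M\to\infty$, with the wedges and $m$ fixed.

Call a translate of some $K_i$ \emph{bad} if it has at least $M$ dull points and fewer than $m$ others. Suppose that $X$ is a smallest set in general position for which every labeling has a bad translate. Given $v\in X$ and $i\in[k]$, label $X\setminus\{v\}$ without bad translates, and give $v$ the label $i$. Some translate becomes bad, so $v$ must be dull for it. It is therefore a translate of $K_i$ containing $v$, with exactly $M$ dull points and fewer than $m$ others. As it contains $v+K_i$, we get
\begin{equation}\label{eq:sparse}
|X\cap(v+K_i)|\le2M\qquad\text{for all $v\in X$ and $i\in[k]$.}
\end{equation}

An \emph{$i$-edge} is a trace of $A_i$ on $X$ with exactly $M$ points. By general position, every translate of $A_i$ with at least $M$ points contains an $i$-edge. So to reach a contradiction, it suffices to label $X$ so that
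\begin{equation}\label{eq:goal}
\text{for all $i$, every $i$-edge contains at least $m$ points not labeled $i$.}
\end{equation}

Call two points \emph{unrelated} if neither of their two differences lies in $K_1\cup\dots\cup K_k$. In particular, unrelated points are distinct.

\begin{obs}\label{obs:noclaw}
There are no pairwise unrelated points $z_1,\dots,z_k$ and point $v$ with $v\in z_i+A_i$ for all $i$. Indeed, moving each vector $v-z_i$ slightly into the interior of $A_i$ would give a claw.
\end{obs}

\begin{lemma}\label{lem:sample}
Given at most $r$ subsets of $X$, each of size greater than $D$, and a set $E$ of at most $M$ points, one can choose pairwise unrelated representatives of the subsets, all outside $E$.
\end{lemma}

\begin{proof}
Choose the representatives independently and uniformly. By \eqref{eq:sparse}, the probability of failure is at most $(2kr^2+r)M/D<1$.
\end{proof}

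By Observation \ref{obs:noclaw} and Lemma \ref{lem:sample}, for every $v\in X$ there is an $i$ with
\begin{equation}\label{eq:first}
|X\cap(v-A_i)|\le D.
\end{equation}
Fix such an $i$ as the \emph{first label} of $v$, and let $X_i$ be the set of points with first label $i$.

\begin{lemma}\label{lem:count}
Let $\Ec$ be a family of $j$-edges containing a point $v$, whose union has at most $D$ points in $v-A_j$. Then the union has at most $D+2M$ points, and $|\Ec|\le(D+2M)^2$.
\end{lemma}

\begin{proof}
Choose coordinates in which $A_j$ is the positive quadrant. Among the points of the union that are at least as high as $v$, take the leftmost one. An edge containing it and $v$ contains all of them, so there are at most $M$. Likewise, at most $M$ points of the union are at least as far to the right as $v$. All other points are in $v-A_j$. Finally, an edge is determined by its leftmost and its lowest point.
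\end{proof}

\begin{definition}
Let $v\in X_i$ and $j\ne i$. A \emph{$j$-guard} of $v$ is a pair $\{v',v''\}\subseteq X_i\setminus\{v\}$ such that $v,v',v''$ lie in a common $i$-edge, and at most $D$ points $z\in X$ satisfy
\begin{equation}\label{eq:isolate}
(z+A_j)\cap\{v,v',v''\}=\{v\}.
\end{equation}
A \emph{guard} of $v$ is a $j$-guard for some $j\ne i$.
\end{definition}

The next lemma is the geometric heart of the proof.

\begin{lemma}\label{lem:guard}
For a suitable $b$ depending only on the wedges, every set $B$ of $b$ points of $X_i$ lying in a common $i$-edge contains a point together with a guard of it.
\end{lemma}

\begin{proof}
Use linear coordinates $(\xi,\eta)$ in which $A_i$ is the positive quadrant, and measure distances in these coordinates. Choose $0<\kappa\le1$ so that, for all $j$, every unit vector of $A_j$ has distance at least $\kappa$ from one of the two boundary lines of $A_j$. We use a single $\kappa$ for all $i$. Put $q=\lceil4/\kappa\rceil$ and $b=4q^2+1$.

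For $j\ne i$, the arc of $K_j$ avoids both $\inter A_i$ and $-A_i$. So $K_j$ lies in the closed southeast quadrant or in the closed northwest quadrant. Both possibilities occur. Indeed, suppose that all $K_j$ with $j\ne i$ lie in the southeast quadrant. Since $K_i\subseteq A_i\cup\bigcup_{j\ne i}K_j$, the directions of all $k$ wedges form a compact subset of the arc $(-\pi/2,\pi/2]$. Then Lemma \ref{lem:halfplane} gives a claw. The northwest case is symmetric.

Suppose that the lemma fails for $B\subseteq E$, and translate $X$ so that the edge is $E=X\cap A_i$. By Lemma \ref{lem:sample}, for every $v\in B$, every pair $\{v',v''\}\subseteq B\setminus\{v\}$ and every $j\ne i$, we can choose a point $z(v,\{v',v''\},j)\in X\setminus E$ satisfying \eqref{eq:isolate}, so that all chosen points are pairwise unrelated.

\emph{No chosen point $z$ lies in $w-A_i$ for any $w\in B$.} Otherwise, put $z_i=z$, and for each $j\ne i$ let $z_j\ne z$ be a chosen point of the form $z(w,\cdot,j)$. These points and $w$ contradict Observation \ref{obs:noclaw}.

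Let $R=[\xi_0,\xi_1]\times[\eta_0,\eta_1]$ be the bounding box of $B$, and let $\delta>0$ be its diameter. Divide $R$ into a $q\times q$ grid of cells of diameter $\delta/q$. Some cell contains five points of $B$. The northwest and southeast corners of $R$ are at distance $\delta$, so one of them is at distance at least $\delta/2-\delta/q\ge\delta/4$ from the whole cell. By symmetry, assume that it is the northwest corner $a=(\xi_0,\eta_1)$, and choose $j\ne i$ with $K_j$ in the southeast quadrant.

Write $A_j=\{f\ge0,\ g\ge0\}$, where $f$ and $g$ are linear functions of norm $1$. By the Erd\H os--Szekeres theorem on monotone subsequences, three of the five points form a sequence $v',v,v''$ along which both $f$ and $g$ are monotone. Let $z=z(v,\{v',v''\},j)$.

Since $v-z\in A_j$, we have $\eta(z)\ge\eta(v)\ge0$. As $z\notin E$, it follows that $\xi(z)<0\le\xi_0$. Moreover $\eta(z)>\eta_1$, because otherwise $z\in w-A_i$ for the highest point $w$ of $B$. So $z$ is northwest of $a$, and
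\[
|v-z|\ge|v-a|\ge\delta/4.
\]
Hence one of $f(v-z)$ and $g(v-z)$, say the latter, is at least $\kappa\delta/4\ge\delta/q$. Then $g(v'-z)\ge0$ and $g(v''-z)\ge0$. By monotonicity, one of $v',v''$ has $f$-value at least $f(v)\ge f(z)$. That point lies in $z+A_j$, contrary to \eqref{eq:isolate}.
\end{proof}

Call a point \emph{movable} if it has $t$ pairwise disjoint $j$-guards for some $j$. For each movable point, fix such a $j$ as its \emph{second label}, and fix $t$ such guards as its \emph{assigned} guards. Let $Y_j$ be the set of movable points with second label $j$. Note that $Y_j\cap X_j=\emptyset$.

\begin{lemma}\label{lem:movable}
Every $i$-edge contains fewer than $b(4kt+1)$ points of $X_i$ that are not movable.
\end{lemma}

\begin{proof}
If $v\in X_i$ is not movable, take a maximal family of disjoint $j$-guards for each $j\ne i$. Their union $C(v)$ has at most $2kt$ points and meets every guard of $v$. On the points counted in the lemma, form the graph joining each $v$ to those in $C(v)$. Its average degree is at most $4kt$. If it had at least $b(4kt+1)$ vertices, Tur\'an's theorem would give $b$ pairwise non-adjacent ones, contradicting Lemma \ref{lem:guard}.
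\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Mark each point of $X$ independently with probability $1/2$. Marked movable points receive their second label, and all other points receive their first label.

Call a $j$-edge $E$ \emph{exposed} if $|E\cap Y_j|\ge M/4$ and every point of $E\cap Y_j$ has an assigned guard disjoint from $E$. We want to avoid the following events.
\begin{enumerate}[label=(\Alph*)]
\item For a movable point: fewer than $m$ of its assigned guards consist of two unmarked points.
\item For a $j$-edge $E$ with $|E\cap X_j|\ge M/2$: fewer than $m$ movable points of $E\cap X_j$ are marked.
\item For an exposed $j$-edge $E$: fewer than $m$ points of $E\cap Y_j$ are unmarked.
\end{enumerate}

An event of type (A) concerns $t$ independent trials with success probability $1/4$. For large $M$, Lemma \ref{lem:movable} shows that an event of type (B) concerns at least $M/4$ points, and the same holds for type (C) by definition. So every event has probability $e^{-\Omega(\sqrt M)}$, and depends on at most $M$ marks.

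We next count the events that involve the mark of a given point $w\in X_i$. By \eqref{eq:first}, Lemma \ref{lem:count} applies to the family of all $i$-edges containing $w$. Hence $w$ is involved in at most $D+2M$ events of type (A) and at most $(D+2M)^2$ of type (B). It is involved in events of type (C) only if $w\in Y_j$ for some $j$. Fix an assigned guard of $w$, and consider the $j$-edges that contain $w$ and are disjoint from this guard. If $z\in w-A_j$ belongs to such an edge, then $z+A_j$ contains $w$, and it avoids the guard because $X\cap(z+A_j)$ is a subset of the edge. There are at most $D$ such points $z$. Applying Lemma \ref{lem:count} for each assigned guard, we see that $w$ is involved in at most $t(D+2M)^2$ events of type (C).

Since $D=O(M)$, each event is mutually independent of all but $d=O(M^4)$ others. The Lov\'asz Local Lemma \cite{EL} states that such events can all be avoided if each has probability at most $1/(4d)$. This holds when $M$ is large enough in terms of $m$ and the wedges. Fix a marking that avoids them, and let $E$ be a $j$-edge.
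\begin{itemize}
\item If $|E\cap X_j|\ge M/2$, then by (B) at least $m$ of these points receive their second label, which is not $j$.
\item If $|E\cap X_j|<M/2$ and $|E\cap Y_j|<M/4$, then more than $M/4\ge m$ points of $E$ lie outside $X_j\cup Y_j$, and these never receive the label $j$.
\item If $E$ is exposed, then by (C) at least $m$ points of $E\cap Y_j$ receive their first label, which is not $j$.
\item In the remaining case, $E$ meets all assigned guards of some $v\in E\cap Y_j$. By (A), at least $m$ of these disjoint guards are entirely unmarked. Their points receive the first label of $v$, which is not $j$.
\end{itemize}
Thus \eqref{eq:goal} holds, contradicting the choice of $X$.
\end{proof}

\section{Open questions}\label{sec:open}

For at most three wedges, admitting a claw is the same as being independent. For more wedges, our criterion is a system of inequalities in their directions. Can $\claw(\Wc(P))$, and hence $\chi(P)$, be computed in polynomial time?

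We made no attempt to optimize the number of points that a translate has to contain. Even in Theorem \ref{thm:wedges}, our bound depends on the angles of the wedges, through the constant $\kappa$ in Lemma \ref{lem:guard}. Is there a bound that depends only on their number?

Finally, one can ask the same question for positive homothets of $P$ in place of translates. Homothets of a triangle are planar sections of octants. So triangulating $P$ and applying Theorem \ref{thm:octant} and Lemma \ref{lem:union} shows that $n-1$ colors suffice for an $n$-gon, while Corollary \ref{cor:ngon} shows that $\lfloor n/2\rfloor+1$ may be needed. We do not know the correct value.

\end{document}
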